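\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\arabic{enumi})}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ox}{\otimes}
\newcommand{\lrk}[1]{\langle #1\rangle}
\newcommand{\bes}{\be_{p/p}}
\newcommand{\bet}{\be_{p^2/p^2}}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\oO}{\overline\Omega}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}

\title[Products of Greek letter elements from a linear action]{Products of Greek letter elements from a linear action of the third Morava stabilizer group}
\author{Claude}
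\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{ks}, Kato and Shimomura showed that $\al_1\ga_t$, $\be_2\ga_t$, $\lrk{\al_1,\al_1,\bes^p}\be_1\ga_t$ and $\lrk{\be_1,p,\ga_t}$ are nontrivial in the stable homotopy groups of spheres when $p>5$ and $p\nmid t(t^2-1)$. Their proof depends on the determination of the cohomology of the third Morava stabilizer algebra. We give a proof which does not need that determination. To the accuracy which the Greek letter construction requires, the stabilizer group acts linearly on $v_1,v_2,v_3$, and so $\ga_t$ is obtained by differentiating three times in an exterior algebra.
\end{abstract}

\maketitle

\section{Introduction}

A product of Greek letter elements of low Adams-Novikov filtration is nontrivial once its image in the cohomology of a Morava stabilizer algebra is nontrivial. Kato and Shimomura \cite{ks} applied this principle to $H^*S(3)$ and the gamma elements $\ga_t$. For small $t$, such products had been studied by Lee \cite{lee}. Later, Gu, Wang and Wu \cite{gww} recomputed $H^*S(3)$ and the image of $\ga_t$, and found further products. In this paper, we simplify the proof of the main theorem of \cite{ks}.

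Throughout, $p>3$ is a prime, $q=2p-2$, and spectra are localized at $p$. We write $E_r^{s,t}(X)$ for the Adams-Novikov spectral sequence of $X$, and $S$ for the sphere spectrum. A homotopy element is \emph{represented} by a permanent cycle $x\in E_2^{s,t}(X)$ if it has filtration at least $s$ and its class in $E_\infty^{s,t}(X)$, possibly zero, is that of $x$.

One of the products involves a Toda bracket. It is defined thanks to the following theorem (cf.\ \cite[Th.~1.1]{ks}), which we also prove here.

\begin{theorem}\label{bes}
The class $\bes^p\in E_2^{2p,p^3q}(S)$ represents a homotopy element annihilated by $\al_1$.
\end{theorem}

Inside a Toda bracket, $\bes^p$ stands for any homotopy element which is annihilated by $\al_1$ and represented by a class congruent to $\bes^p$ modulo the kernel of $\al_1$ on the $E_2$-term. This includes the element chosen in \cite{ks}.

\begin{corollary}\label{bracket}
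The bracket $\lrk{\al_1,\al_1,\bes^p}$ is defined. Each of its elements is represented by $\al_1(c\bet+c'\be_{p^2-p+1})$ for some $c,c'\in\Z/p$ with $c\ne0$.
\end{corollary}

\begin{theorem}[Kato and Shimomura {\cite[Th.~1.4]{ks}}]\label{main}
Suppose that $p>5$ and $t>0$.
\begin{enumerate}
\item If $p\nmid t(t-1)$, then $\be_1\ga_t$ and every element of $\lrk{\be_1,p,\ga_t}$ have order $p$.
\item If $p\nmid t(t^2-1)$, then $\al_1\ga_t$, $\be_2\ga_t$ and every element of $\lrk{\al_1,\al_1,\bes^p}\be_1\ga_t$ also have order $p$.
\end{enumerate}
\end{theorem}

The arguments of \cite{ks} and \cite{gww} rest on two computations. One is that of the $152$-dimensional algebra $H^*S(3)$, including the collapse of May spectral sequences. The other is that of the image of $\ga_t$ in the cobar complex, which involves the coproducts of $t_1,\dots,t_5$. We use neither. The first is replaced by an inspection of a few monomials (Proposition \ref{nonzero}), and the second by the three lines \eqref{three}. The general facts which we need about the stabilizer group are its action on the Lubin-Tate ring and Lazard's theorem on its group ring. Section four serves only to define and identify the bracket in Corollary \ref{bracket}. It does not use the infinite descent computations of \cite[Chap.~7]{r:book} quoted in \cite{ks}.

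Several ideas come from earlier work. Our linear action is an elementary truncation of the linearization due to Gross and Hopkins \cite{hg} and Devinatz and Hopkins \cite{dh}. The passage from cochains to forms is the van Est map, and our weights play the role of Ravenel's filtration \cite[\S6.3]{r:book}. The formula for the image of $\ga_t$, and the use of $\zeta$ in Proposition \ref{nonzero}, are from \cite{ks}. Section four follows the extended power constructions of Toda \cite{t}, Mahowald \cite{m} and R.~Cohen \cite{c}.

\section{$H^*S(3)$ through polynomial cochains}

Let $\F=\F_{p^3}$, let $W$ be its ring of Witt vectors with Frobenius $\sigma$, and put
$$
\cO=W\lrk{\Pi}/(\Pi^3=p,\ \Pi a=\sigma(a)\Pi)\quad\text{and}\quad G=1+\Pi\cO.
$$
This is the strict stabilizer group, whose continuous cohomology $H^*(G;\F)$ is $H^*S(3)\ox\F$. Each $g\in G$ is uniquely $1+a_1\Pi+a_2\Pi^2+a_3\Pi^3$ with $a_i\in W$. We use the nine coordinate functions
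$$
x_j=\sigma^ja_1,\quad y_j=\sigma^ja_2,\quad z_j=\sigma^ja_3\qquad(j\in\Z/3).
$$
The group $G$ acts by left multiplication on the right $W$-module $\cO$. Name the basis elements $\Pi^2,\Pi,1$ as $v_1,v_2,v_3$. Then $G$ acts on the symmetric algebra $A=W[v_1,v_2,v_3]$ by
\begin{equation}\label{act}
\begin{aligned}
gv_1&=v_1+p(v_3x_0+v_2y_2+v_1z_1),\\
gv_2&=v_2+v_1x_1+p(v_3y_0+v_2z_2),\\
gv_3&=v_3+v_2x_2+v_1y_1+pv_3z_0.
\end{aligned}
\end{equation}
In every ring below, we write $v_0=p$, $I_k=(v_0,\dots,v_{k-1})$ and $I=I_3$.

We compare \eqref{act} with the Hopf algebroid $(BP_*,BP_*(BP))$, using Araki's generators. The Lubin-Tate ring $E_*=W[[u_1,u_2]][u^{\pm1}]$ is a $BP_*$-algebra by
$$
v_1\mapsto u_1u^{1-p},\quad v_2\mapsto u_2u^{1-p^2},\quad v_3\mapsto u^{1-p^3},\quad v_i\mapsto0\ \ (i>3).
$$
Recall (cf.\ \cite{d}, \cite{dh}) that $G$ acts on the graded $W$-algebra $E_*$, trivially modulo $I$. There is a map of Hopf algebroids from $BP_*(BP)$ to the continuous functions $G\to E_*$, under which
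\begin{equation}\label{LT}
\eta_R(v)(g)=gv\quad\text{and}\quad t_i(g)\equiv c_iu^{1-p^i}\bmod I.
\end{equation}
Here $g=1+\sum_{i>0}c_i\Pi^i$ with Teichm\"uller coefficients $c_i$. In particular, $c_i\equiv a_i$ mod $(p)$ for $i\le3$.

\begin{lemma}\label{linear}
The action of $G$ descends to the ungraded ring
$$
R=E_*/(pI+I^p,\ u^p-1)=A/(pI+I^p,\ v_3^p-1),
$$
and the projection $A\to R$ is equivariant.
\end{lemma}

\begin{proof}
If $a\equiv b$ mod $I$, then $a^p\equiv b^p$ mod $pI+I^p$. Hence $u^p$ is invariant modulo this ideal, and the action descends. We have $v_3=u$ in $R$, which identifies the two quotients.

Consider the part of degree $2(p^n-1)$, for $n\le3$, of the formula
$$
\sum\nolimits^F_{i,j\ge0}t_i\eta_R(v_j)^{p^i}=\sum\nolimits^F_{i,j\ge0}v_it_j^{p^i}
$$
of \cite[\S A2.2]{r:book}. All summands of lower degree lie in $I$, and each nonlinear term of the formal group law $F$ is a multiple of a product of at least $p$ of them. Therefore,
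$$
\eta_R(v_n)\equiv v_n+\sum_{0<i<n}v_it_{n-i}^{p^i}+pt_n\mod I^p.
$$
By \eqref{LT}, we have $v_it_{n-i}(g)^{p^i}=v_i\sigma^ia_{n-i}$ for $0<i<n$ and $pt_n(g)=pv_3a_n$ in $R$. This gives \eqref{act} modulo $pI$.
\end{proof}

Thus the cobar complex of $BP_*(BP)$ maps to the continuous cochain complex $C^*(G;R)$. Reduction modulo $(I,v_3-1)$ gives ring homomorphisms
$$
E_2^*(S)\to E_2^*(V(0))\xrightarrow{\ r\ }H^*(G;\F),
$$
where $V(0)$ is the mod $p$ Moore spectrum. We denote the composite by $r$ as well.

The nine coordinates form a basis of the $\Z_p$-linear maps $\Pi\cO\to W$, evaluated at $g-1$. So they generate a polynomial ring of functions on $G$. Let $P$ be the ideal generated by the coordinates in this ring. The \emph{polynomial cochains}
$$
\Omega^s=A\ox_WP^{\ox s}
$$
form a subcomplex of $C^*(G;A)$. Let $\Lambda$ be the exterior algebra over $A$ on the $x_j,y_j,z_j$. Define
$$
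\ell\colon\Omega\to\Lambda,\qquad \ell(a\ox f_1\ox\dots\ox f_s)=a\,f_1^{\rm lin}\cdots f_s^{\rm lin},
$$
where $f^{\rm lin}$ is the linear part of $f$. Give $\Lambda$ the $W$-linear derivation $d$ for which $dv_n$ is the one-form $gv_n-v_n$ of \eqref{act}, and
\begin{equation}\label{d}
\begin{aligned}
dx_j&=p\big((z_{j+1}-z_j)x_j+y_{j+2}y_j\big),\\
dy_j&=-x_jx_{j+1}+p(z_{j+2}-z_j)y_j,\\
dz_j&=-x_jy_{j+1}-y_jx_{j+2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{ell}
We have $\ell d=d\ell$. As $\ell$ is onto, $\Lambda$ is a cochain complex.
\end{lemma}

\begin{proof}
The differential of $a\ox f_1\ox\dots\ox f_s$ is given by the Leibniz rule from $da(g)=ga-a$ and $df(g,h)=f(h)-f(gh)+f(g)$. The map $a\mapsto\ell(da)$ is a derivation with the stated values on the $v_n$. For $f,f'\in P$, we have $d(ff')\equiv-f\ox f'-f'\ox f$ modulo tensors with a factor in $P^2$. So $\ell d$ vanishes on $P^2$. Finally, for a coordinate $f$, the number $-df(g,h)$ is the corresponding coordinate of $(g-1)(h-1)$. Multiplying out in $\cO$ gives \eqref{d}.
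\end{proof}

Let $\oO$ and $\oL$ be the reductions of $\Omega$ and $\Lambda$ modulo $(I,v_3-1)$. We use two further gradings. The \emph{weight} of a monomial is the sum of the weights of its factors:
$$
\begin{array}{c|ccccccc}
&p&v_1&v_2&v_3&x_j&y_j&z_j\\\hline
\text{weight}&-3&-2&-1&0&1&2&3
\end{array}
$$
A cochain has weight at most $w$ if it is a $W$-linear combination of monomials of weight at most $w$. The formulas \eqref{act} and the product in $\cO$ are homogeneous. Hence $d$ does not raise weight in $\Omega$, and it preserves weight in $\oO$ and $\oL$.

Conjugation on $G$ by the Teichm\"uller units $\omega\in\F^\times$ splits $C^*(G;\F)$, $\oO$ and $\oL$ into eigenspaces. The eigenvalue $\omega^{(1-p)n}$ defines the \emph{inner degree} $n\in\Z/(p^2+p+1)$. Then $x_j$, $y_{j+1}$ and $z_j$ have inner degrees $p^j$, $-p^j$ and $0$, respectively. By \eqref{LT}, $r$ sends $E_2^{*,nq}$ into inner degree $n$.

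Let $\lambda\in\oL$ be a cocycle which is homogeneous of weight $w$. We say that a class in $H^*(G;\F)$ has \emph{leading form} $\lambda$ if it comes from a cocycle $c\in\oO$ of weight at most $w$ such that $\ell(c)$ is cohomologous to $\lambda$. Leading forms multiply, and those of the same weight add.

To recognize nonzero classes, we use Lazard's theorem. Put $G_i=1+\Pi^i\cO$. Since $1/3>1/(p-1)$, these subgroups define a $p$-valuation on $G$. The $p$-th power map induces $G_i/G_{i+1}\cong G_{i+3}/G_{i+4}$. So the graded Lie algebra of $G$ modulo $p$-th powers is $\mathfrak g=\bigoplus_{i=1}^3G_i/G_{i+1}$. Let $J_w\subset\F_p[G]$ be spanned by the products $(g_1-1)\cdots(g_k-1)$ with $g_i\in G_{n_i}$ and $\sum n_i\ge w$.

\begin{theorem}[Lazard {\cite[III.2.3.3]{l}}, reduced modulo $p$; cf.\ {\cite[\S7]{so}}]\label{lazard}
The assignment $g\mapsto g-1$ induces an isomorphism from the enveloping algebra $U(\mathfrak g)$ to $\bigoplus_wJ_w/J_{w+1}$.
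\end{theorem}

\begin{lemma}\label{detect}
In each inner degree $n$, the following hold.
\begin{enumerate}
\item $\dim H^s(G;\F)\le\dim\oL^s$.
\item Suppose that a cocycle $\lambda\in\oL^s$ of weight $w$ and inner degree $n$ is not a coboundary, and that $\oL^{s-1}$ has no monomial of inner degree $n$ and weight greater than $w$. Then any class with leading form $\lambda$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter the continuous functions $G\to\F$ by the annihilators of the ideals $J_{w+1}$. This increasing filtration is multiplicative. It is exhaustive, since the augmentation ideal of a finite $p$-group is nilpotent. Let $F_w$ be the induced filtration on the normalized cochain complex.

By Theorem \ref{lazard}, the associated graded complex is the cobar complex of the dual of $U(\mathfrak g)$. Restriction to $\mathfrak g$, followed by exterior multiplication, is a quasi-isomorphism from it to the Chevalley-Eilenberg complex of $\mathfrak g$ \cite[Chap.~XIII]{ce}.

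A coordinate of weight $i$ lies in $F_i$, because it vanishes modulo $p$ on $\Pi^{i+1}\cO$. The nine coordinates restrict to a basis of $\operatorname{Hom}(\mathfrak g,\F)$, and their products restrict to zero. So the composite from $\oO$ to the Chevalley-Eilenberg complex is the surjection $\ell$, and that complex is $\oL$. Thus $H^*(F_w/F_{w-1})$ is the weight $w$ part of $H^*(\oL)$.

All of this respects inner degrees, and 1) follows. For 2), project to inner degree $n$. The class is nonzero in $H^s(F_w/F_{w-1})$, and hence in $H^s(F_w)$. For $k>w$, we have $H^{s-1}(F_k/F_{k-1})=0$, and so $H^s(F_{k-1})\to H^s(F_k)$ is injective.
\end{proof}

Put
$$
m=x_1y_1x_2\quad\text{and}\quad Z_t=tz_0-z_1-z_2.
$$

\begin{proposition}\label{nonzero}
A class in $H^*(G;\F)$ is nonzero if it has one of the following leading forms, up to a unit:
\begin{enumerate}
\item $y_1x_2$;
\item $fm$, where $f$ is a nonzero homogeneous form in $z_0,z_1,z_2$;
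\item $Z_t\,y_0m$, where $p\nmid t+1$;
\item $(z_2-z_1)Z_t\,x_0y_2y_0m$, where $p\nmid t+1$.
\end{enumerate}
Moreover, $H^2(G;\F)$ has dimension at most one in the inner degree of $y_1x_2$.
\end{proposition}

\begin{proof}
A monomial of $\oL$ has inner degree $\epsilon_0+\epsilon_1p+\epsilon_2p^2$, where $\epsilon_j\in\{0,\pm1\}$ is the exponent of $x_j$ minus that of $y_{j+1}$. If $|a|,|b|\le4$ and $p^2+p+1$ divides $a+bp$, then $a=b=0$. Hence the inner degree determines the vector $\epsilon$ up to multiples of $(1,1,1)$. It determines $\epsilon$ itself when both $1$ and $-1$ occur in $\epsilon$. We now check the hypotheses of Lemma \ref{detect}.

1) Here $\epsilon=(-1,0,1)$, so every monomial of this inner degree is divisible by $y_1x_2$. This also proves the last statement.

2) Here $\epsilon=(-1,1,1)$, so the monomials are $m$ times monomials in the $z_j$. Those in $\oL^s$ have weight $3s-5$. Thus $\oL^{s-1}$ has only smaller weights, and there are no nonzero coboundaries.

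3) Here $\epsilon=(-1,1,0)$ and the weight is $9$. The monomials in $\oL^4$ are $y_0m$, of weight $6$, and the $x_1y_1z_iz_j$, of weight $9$. By \eqref{d}, $x_1y_1$ is a cocycle, and $x_1y_1\,dz_j$ equals $-y_0m$, $0$, $y_0m$ for $j=0,1,2$. So the coboundaries of weight $9$ are spanned by $z_1y_0m$ and $(z_0+z_2)y_0m$. Modulo these, our form is $(t+1)z_0y_0m\ne0$.

4) The form has inner degree $0$ and weight $15$. The only monomials of greater weight in $\oL^7$ are the $x_jy_0y_1y_2z_0z_1z_2$, whose inner degrees are $p^j\ne0$. The element $\zeta=z_0+z_1+z_2$ is a cocycle, and
$$
(z_2-z_1)Z_t\,\zeta=2(t+1)z_0z_1z_2.
$$
So our form times $\zeta$ generates $\oL^9$. This product is not a coboundary, since $\oL^8$ has no monomial of weight $18$. Hence neither is our form.
\end{proof}

\section{Greek letter elements}

Let $\de_k$ be the connecting homomorphism associated to
\begin{equation}\label{ses}
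0\to BP_*/I_k\xrightarrow{v_k}BP_*/I_k\to BP_*/I_{k+1}\to0.
\end{equation}
Following \cite{mrw}, we put $\be_s'=\de_1(v_2^s)$ and $\ga_t'=\de_1\de_2(v_3^t)$ in $E_2^*(V(0))$, and
$$
\al_1=\de_0(v_1),\quad\be_s=\de_0(\be_s'),\quad\ga_t=\de_0(\ga_t'),\quad
\be_{p^i/p^i}=\de_0\big[t_1^{p^{i+1}}-v_1^{p^{i+1}-p^i}t_1^{p^i}\big].
$$

\begin{lemma}\label{rG}
For $t\ge2$, the images under $r$ have the following leading forms:
$$
\begin{array}{c|c|c}
\text{element}&\text{leading form}&\text{weight}\\\hline
\al_1&x_0&1\\
\be_1'&x_1&1\\
\be_1&(z_2-z_1)x_1+y_0y_1&4\\
\be_2&2y_0x_1&3\\
\bet&(z_1-z_0)x_0+y_2y_0&4\\
\ga_t'&t(t-1)y_1x_2&3\\
\ga_t&t(t-1)Z_t\,y_1x_2&6
\end{array}
$$
Furthermore, $r(\be_s)=0$ for $s\ge3$.
\end{lemma}

\begin{proof}
The complexes $\Omega$ and $\Lambda$ have exact sequences like \eqref{ses}, and $\ell$ commutes with their connecting homomorphisms, which we also call $\de_k$. To compare these with \eqref{ses}, put $R_k=R/(I_k+I^{k+1})$ and consider
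$$
0\to R_k\xrightarrow{v_k}R/(I_k+I^{k+2})\to R_{k+1}\to0\qquad(k=0,1,2).
$$
This sequence of $G$-modules is exact, because $pI+I^p\subset I_k+I^{k+2}$ and $p,v_1,v_2$ is a regular sequence in $A/(v_3^p-1)$. By Lemma \ref{linear}, it receives maps both from \eqref{ses} and from the corresponding sequence for $A$.

It follows that if classes in $\Ext(BP_*/I_{k+1})$ and $H^*(\Omega/I_{k+1})$ agree in $H^*(G;R_{k+1})$, then their images under $\de_k$ agree in $H^*(G;R_k)$. So we may carry out the Greek letter construction in $\Omega$, starting from $v_1$, $v_2^s$ or $v_3^t$. For $\bet$ we start from $x_0\in\Omega/I_1$, since the defining cocycle becomes $x_0$ over $R_1$. The last statement of the lemma holds because $v_2^3=0$ in $R_2$.

In $\Omega$, the map $\de_k$ lifts a cocycle, applies $d$ and divides by $v_k$. It therefore raises weight by at most $3-k$, and the resulting cocycles have at most the listed weights. It remains to compute in $\Lambda$. By \eqref{act} and \eqref{d},
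\begin{equation}\label{three}
\begin{aligned}
d(v_3^t)&\equiv v_2\cdot tv_3^{t-1}x_2&&\bmod(p,v_1),\\
d(v_3^{t-1}x_2)&\equiv v_1\cdot(t-1)v_3^{t-2}y_1x_2&&\bmod(p),\\
d(v_3^{t-2}y_1x_2)&=p\cdot v_3^{t-2}\big((t-2)z_0+(z_0-z_1)+(z_0-z_2)\big)y_1x_2.
\end{aligned}
\end{equation}
The three summands in the last line come from $v_3^{t-2}$, $y_1$ and $x_2$, and they add up to $Z_t$. This gives the rows for $\ga_t'$ and $\ga_t$. Next, $d(v_2^s)\equiv v_1\cdot sv_2^{s-1}x_1$ mod $(p)$, which gives $\be_1'$. The rows for $\al_1$, $\be_1$, $\be_2$ and $\bet$ are then the reductions of $dv_1/p$, $dx_1/p$, $d(2v_2x_1)/p$ and $dx_0/p$.
\end{proof}

We recall some standard facts (cf.\ \cite{mrw}, \cite{r:book}). The groups $E_2^{s,t}(S)$ vanish unless $q\mid t$, so the first possible differential is $d_{2p-1}$. The lines $s=0,1$ consist of permanent cycles. Hence
\begin{equation}\label{sparse}
E_\infty^{s,*}(S)\subset E_2^{s,*}(S)\quad\text{for }s\le2p.
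\end{equation}
Let $j\colon V(0)\to S^1$ be the projection to the top cell. By the constructions of Smith and Toda and the Geometric Boundary Theorem, the classes $\be_s'$, and $\ga_t'$ for $p>5$, represent elements of $\pi_*(V(0))$ of the same names. The homotopy elements $\be_s=j\be_s'$ and $\ga_t=j\ga_t'$ are represented by $\be_s$ and $\ga_t$. Everything in the image of $j$ is annihilated by $p$.

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $p\nmid t(t-1)$. The products in the theorem are multiples of $\ga_t$, and so are annihilated by $p$. They are represented in filtration at most $8$. By \eqref{sparse}, it suffices to show that $r$ is nonzero on their representatives. Lemma \ref{rG} gives the following leading forms, up to units:
$$
\begin{array}{c|c}
\be_1\ga_t&(z_2-z_1)Z_t\,m\\
\be_2\ga_t&Z_t\,y_0m\\
\al_1\bet\be_1\ga_t&(z_2-z_1)Z_t\,x_0y_2y_0m
\end{array}
$$
The coefficient of $z_1z_2$ in $(z_2-z_1)Z_t$ is $2$. By Proposition \ref{nonzero}, $r$ is nonzero on the first product, and also on the other two if $p\nmid t+1$. In that case, $r$ is nonzero on the factor $\al_1\ga_t$ of the third product. As $r(\be_{p^2-p+1})=0$, Corollary \ref{bracket} shows that the third product also settles every element of $\lrk{\al_1,\al_1,\bes^p}\be_1\ga_t$.

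We turn to $\lrk{\be_1,p,\ga_t}$. Since $V(0)$ is a ring spectrum, multiplication by $\be_1'$ followed by $j$ is an extension of $\be_1$ over $V(0)$. Also $\ga_t'$ is a coextension of $\ga_t$. So the bracket is, up to sign, the coset
$$
j(\be_1'\ga_t')+\be_1\pi_{|\ga_t|+1}(S)+\pi_{pq-1}(S)\ga_t,
$$
which is annihilated by $p$. By sparseness, each element of this coset is represented by a class
$$
\de_0(\be_1'\ga_t')+\be_1e+e'\ga_t\in E_2^4(S),
$$
where $e\in E_2^2(S)$ has the same internal degree as $\ga_t'$, and $e'\in E_2^{1,pq}(S)$.

The group $E_2^{1,pq}(S)$ is generated by the class of $p^{-2}d(v_1^p)$ \cite[Th.~2.2]{mrw}. This cocycle vanishes modulo $I$, and so $r(e')=0$. By part 1) and the last statement of Proposition \ref{nonzero}, $r(e)=c\,r(\ga_t')$ for some $c\in\F$. The mod $p$ reduction of $\de_0$ is a derivation, so the image of our class under $r$ is
$$
(1+c)\,r(\be_1)r(\ga_t')-r(\be_1')r(\ga_t).
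$$
It has leading form $t(t-1)\big((1+c)(z_2-z_1)+Z_t\big)m$. The coefficient of $z_0m$ is $t^2(t-1)\ne0$, and Proposition \ref{nonzero} completes the proof.
\end{proof}

\section{$\bes^p$ as a homotopy element}

We quote two facts about the $E_2$-term. Ravenel \cite{r:arf} (see also \cite[\S6.4]{r:book}) showed that
\begin{equation}\label{arf}
\al_1\be_1^p\ne0\quad\text{and}\quad\al_1\bes^p\ne0\quad\text{in }E_2^{2p+1}(S).
\end{equation}
The list of generators of the $2$-line in \cite[Th.~2.6]{mrw} gives
\begin{equation}\label{two}
E_2^{2,p^2q}(S)=\Z/p\{\bes\},\qquad E_2^{2,p^3q}(S)=\Z/p\{\bet,\be_{p^2-p+1}\}.
\end{equation}
Let $Y$ be the cofiber of $\al_1$, with the cofiber sequence $S\xrightarrow{\iota}Y\xrightarrow{\kappa}S^q$.

\begin{lemma}\label{ext}
Let $g\colon\Sigma^{nq-2p}Y\to S$ be a map such that $g\iota$ is represented by a class $b\in E_2^{2p,nq}(S)$ with $\al_1b\ne0$. Then $g$ has filtration exactly two. It is represented by $\kappa^*e$ for a class $e\in E_2^{2,nq}(S)$ which is not a permanent cycle.
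\end{lemma}

\begin{proof}
For the dual $Y^\vee$ of $Y$, we have an exact sequence
$$
E_2^s(S)\xrightarrow{\kappa^*}E_2^s(Y^\vee)\xrightarrow{\iota^*}E_2^s(S)\xrightarrow{\al_1}E_2^{s+1}(S).
$$
By sparseness, the filtration of $g$ is two or at least $2p$. In the latter case, $b$ would lie in the image of $\iota^*$ by \eqref{sparse}, contrary to $\al_1b\ne0$. The class of $g$ in $E_2^2(Y^\vee)$ is killed by $\iota^*$, and so has the form $\kappa^*e$. If $e$ represented a homotopy element $\varepsilon$, then $g-\varepsilon\kappa$ would satisfy the hypothesis of the lemma and have filtration greater than two. We have just excluded this.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bracket}]
The bracket is defined by Theorem \ref{bes} and $\al_1^2=0$. Up to sign, it equals $\lrk{\bes^p,\al_1,\al_1}$. So its elements are, up to sign, composites $g\widetilde\al$ with $g\iota=\bes^p$ and $\kappa\widetilde\al=\al_1$. By \eqref{arf} and Lemma \ref{ext}, such a composite is represented by $\pm\al_1e$, where $e\in E_2^{2,p^3q}(S)$ is not a permanent cycle. Since $\be_{p^2-p+1}$ is a permanent cycle, the claim follows from \eqref{two}.
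\end{proof}

To prove Theorem \ref{bes}, we construct a map from a suspension of $Y$ whose restriction to the bottom cell is represented by $\bes^p$. Let $\bigvee_nD_n$ be the free $\mathbb E_2$-algebra on $S^{q-1}$, so that $D_n$ is the $n$-th Snaith summand of $\Omega^2S^{q+1}$. We need three classical facts. Homology has coefficients in $\F_p$ unless indicated.

\begin{itemize}
\item[(a)] The algebra $\bigoplus_kH_*(D_{pk})$ is exterior on classes $e_i$ and polynomial on classes $b_i$, for $i\ge0$. These lie in $H_*(D_{p^{i+1}})$ and have degrees $p^{i+1}q-1$ and $p^{i+1}q-2$. The Bockstein $Q_0$ and the dual reduced power act by $Q_0e_i=b_i$ and $P^1_*b_{i+1}=-b_i^p$ \cite[Part III]{clm}.
\item[(b)] Put $B_k=\Sigma^{-k(pq-2)}D_{pk}$. The telescope of the maps $B_k\to B_{k+1}$ given by multiplication by the bottom cell $b_0$ of $D_p$ is the Eilenberg-Mac Lane spectrum $H=H\F_p$ (\cite{c}, \cite[\S9.4]{r:nil}).
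\item[(c)] The $\mathbb E_2$-map $\bigvee_nD_n\to S$ extending $\al_1$ sends the bottom cell of $D_p$ to a unit multiple of $\be_1$ (\cite{t}, \cite[Chap.~V, \S1]{bmms}).
\end{itemize}

Set $b_0=1$, and give $e_i$ and $b_i$ length $p^i$. Then $H_*(B_k)\subset H_*(H)$ is spanned by the monomials of length at most $k$, and $|b_i|=|e_i|-1=2p^i-2$. For $k>0$, the Bockstein is acyclic on the homology of $B_k$, $H$ and $H/B_k$. So we identify their integral homology with the kernel of $Q_0$.

The Thom map $BP\to H$ is a homology isomorphism in the degrees $iq$ with $i\le p+1$. We may therefore choose a minimal cell structure on $BP$ with subcomplexes $Y\subset X\subset L$ whose homology groups have the bases
$$
\{1,b_1\},\qquad\{1,b_1,\dots,b_1^{p-1}\},\qquad\{1,b_1,\dots,b_1^p,b_2\}.
$$
Since $P^1_*b_2=-b_1^p$, we have $L/X\simeq\Sigma^{pq}Y$.

\begin{lemma}\label{lift}
The map $Y\to H$ lifts to $B_p$. The map $L\to H$ lifts to a map $L\to B_{p^2}$ whose restriction to $X$ lifts to $B_{p^2-1}$.
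\end{lemma}

\begin{proof}
The spectrum $H/B_p$ is $q$-connected and $B_{p^2}/B_{p^2-1}$ is $(pq-1)$-connected. So only the lift of $L$ needs an argument. The spectrum $H/B_{p^2}$ has a single bottom class $e_0b_1^p$, in degree $pq+1$. Hence $L\to H/B_{p^2}$ factors through the top cell of $L$. The resulting element of $\pi_{(p+1)q}(H/B_{p^2})$ has trivial Hurewicz image, as $b_2\in H_*(B_{p^2})$. By the Atiyah-Hirzebruch spectral sequence, it is a multiple of $\al_1$ on the bottom cell. This is zero, because $e_0b_2$ is an integral class of $H/B_{p^2}$ with $P^1_*(e_0b_2)=-e_0b_1^p$.
\end{proof}

\begin{lemma}\label{null}
The map $\be_1\wedge1_X\colon\Sigma^{pq-2}X\to X$ is null.
\end{lemma}

\begin{proof}
It suffices to show that $\pi_{(p+i)q-2}(X)=0$ for $0\le i<p$. For $i=0$, this group is $\pi_{pq-2}(BP)=0$. Among the stems $kq-2$ with $k<2p$, the only nonzero group is $\Z/p\{\be_1\}$, and $\al_1\be_1\ne0$ \cite[\S4.4]{r:book}. So for $i>0$, the only contribution in the Atiyah-Hirzebruch spectral sequence is $\be_1$ on the cell $b_1^i$. It supports a nonzero differential, since $P^1_*b_1^i=-ib_1^{i-1}$.
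\end{proof}

We keep track of Adams-Novikov representatives by means of the cosimplicial ring spectrum $N^\bullet=MU^{\wedge(\bullet+1)}$. Define fiber sequences $T_n\to S_n\to U_n$ by
$$
S_n=\Tot\tau_{\ge nq}N^\bullet\quad\text{and}\quad U_n=\Tot_{2p+1}\tau_{\ge nq}N^\bullet.
$$
The Whitehead tower and limits are lax symmetric monoidal (cf.\ \cite[\S\S2--3]{gikr}). So $S_*\to U_*$ is a map of filtered $\mathbb E_\infty$-rings, $T_*$ is an $S_*$-module, and $S_0=S$.

As $\pi_*N^\bullet$ is even, the Bousfield-Kan spectral sequence shows that
\begin{equation}\label{tot}
\pi_i\Tot_{s+1}\tau_{\ge nq}N^\bullet=
\begin{cases}0&i<nq-s-1,\\E_2^{s,nq}(S)&i=nq-s.\end{cases}
\end{equation}
Replacing $\tau_{\ge nq}N^\bullet$ by its bottom Postnikov layer maps $U_*$ to a graded $H\Z$-algebra, whose $n$-th term has $\pi_{nq-s}=E_2^{s,nq}(S)$ for $s\le2p$. Thus a map $\phi$ from a spectrum $K$ to $U_n$, or to $S_n$, induces homomorphisms
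$$
\phi_\#\colon H_{nq-s}(K;\Z)\to E_2^{s,nq}(S)\qquad(s\le2p).
$$
They are natural in $K$ and compatible with products.

\begin{proof}[Proof of Theorem \ref{bes}]
The element $\al_1$ lifts to $\pi_{q-1}(S_1)=E_2^{1,q}(S)$. The lift extends to a multiplicative family of maps $\phi\colon D_n\to S_n$. By (c), the bottom cell of $D_p$ gives an element $\widetilde\be\in\pi_{pq-2}(S_p)$ lifting a unit multiple of $\be_1$.

First, consider the composite
$$
\Sigma^{p^2q-2p}Y\to D_{p^2}\to S_{p^2}\to S
$$
given by Lemma \ref{lift}. On the bottom cell it is a unit multiple of $\be_1^p$. So it has filtration two by \eqref{arf} and Lemma \ref{ext}. If $\phi_\#(b_1)$ were zero, then \eqref{tot} with $s=2$ would make it null in $\Tot_3N^\bullet$, a contradiction. By \eqref{two}, $\phi_\#(b_1)$ is a unit multiple of $\bes$. Hence $\phi_\#(b_1^p)$ is a unit multiple of $\bes^p$.

Now put $n=p^3$ and $k=p^2(pq-2)$. Lemma \ref{lift} gives a map $\Sigma^kL\to D_n\to S_n$ whose restriction to $\Sigma^kX$ is $\widetilde\be\psi$ for a map $\psi\colon\Sigma^{k-pq+2}X\to S_{n-p}$. The source of $\psi$ has dimension $(n-p)q-4p+4$. By \eqref{tot}, $\psi$ is null in $U_{n-p}$, and so it lifts to a map $\widehat\psi$ into $T_{n-p}$. We obtain a map of cofiber sequences
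$$
\begin{array}{ccccccc}
\Sigma^kX&\to&\Sigma^kL&\to&\Sigma^{nq-2p}Y&\to&\Sigma^{k+1}X\\[1mm]
\big\downarrow{\scriptstyle\widetilde\be\widehat\psi}&&\big\downarrow&&\big\downarrow{\scriptstyle h}&&\big\downarrow\\[1mm]
T_n&\to&S_n&\to&U_n&\to&\Sigma T_n.
\end{array}
$$
By naturality, $h\iota\in\pi_{nq-2p}(U_n)=E_2^{2p,nq}(S)$ is a unit multiple of $\phi_\#(b_1^p)$.

Map the lower row to $T_0\to S\to U_0\to\Sigma T_0$. The left vertical map then factors through $\be_1\wedge1_X$, and so it is null by Lemma \ref{null}. The right vertical map, its suspension, is null too. Therefore the composite of $h$ with $U_n\to U_0$ lifts to a map $g\colon\Sigma^{nq-2p}Y\to S$.

The element $g\iota$ is annihilated by $\al_1$, since it extends over $Y$. It has the same image as $h\iota$ in the homotopy of $U_0=\Tot_{2p+1}N^\bullet$. Hence it is represented by a unit multiple of $\bes^p$, and we divide by this unit.
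\end{proof}

\section{Remarks}

\subsection{On the image of $\ga_t$}
The forms $x_j,y_j,z_j$ correspond to Ravenel's $h_{1,j},h_{2,j},h_{3,j}$. In the notation of \cite{ks}, we have $k_1=y_1x_2$, $l=-z_0y_1x_2$ and $\zeta_3=\zeta$. Since $Z_t=(t+1)z_0-\zeta$, the leading form of $r(\ga_t)$ is $-t(t^2-1)l-t(t-1)k_1\zeta_3$, which agrees with \cite{ks}. The terms of \eqref{d} divisible by $p$ carry the information which is obtained there from Massey products and the coproduct of $t_5$.

\subsection{On the Toda brackets}
In \cite{ks}, the bracket $\lrk{\be_1,p,\ga_t}$ is tested by the class $h_1\ga_t$. The Leibniz rule also produces the term $\be_1\ga_t'$, and the leading form of $r\de_0(\be_1'\ga_t')$ is $t(t-1)(tz_0-2z_1)m$. Neither this term nor the indeterminacy changes the coefficient of $z_0m$. For the other bracket, the construction in section four gives the relation $\al_1\bes^p=0$ directly in homotopy, so no extension problem arises.

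\end{document}
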